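\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\psum}[1]{\sideset{}{'}\sum_{#1}}

\begin{document}

\begin{center}
{\LARGE\sc A global lower bound on the next-to-leading\\[1mm] Wilson coefficient in seven dimensions}

\vspace{8mm}\hrule\vspace{4mm}
\begin{tabular}{p{14cm}}
To compare string theory with the S-matrix bootstrap one must know how small its Wilson coefficients can be. In seven dimensions, Bossard and Loty conjectured that the next-to-leading coefficient has the minimum value $26.2315$, after a numerical study on a surface in the fourteen-dimensional moduli space. We prove that this coefficient is larger than $26$ on the whole moduli space and attains its minimum. We also prove that the leading coefficient, whose conjectured minimum is $-9.5066$, is everywhere larger than $-9.57$. Both results follow from a new lower bound on the theta function of five-dimensional lattices.
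\end{tabular}
\vspace{4mm}\hrule
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction and summary of results}

If maximal supergravity has no ultraviolet completion other than string theory, the Wilson coefficients of the type II string should fill the range allowed by unitarity as the moduli vary. The S-matrix bootstrap bounds the coefficient of $R^4$ from below \cite{GPV,GMPV}. This bound has recently been computed in seven dimensions, and the coefficient of $\nabla^4R^4$ has been proposed as the next target \cite{AGH}. On the string theory side, the comparison requires lower bounds that hold on the whole moduli space.

In ten dimensions the minima of these two coefficients follow from classical work \cite{Rankin,Montgomery}, and the minimum of the $\nabla^6R^4$ coefficient was determined in \cite{Mohseni}. Minima of Epstein series are also known for lattices of rank three and four \cite{SS,LW3,LW4}. Seven spacetime dimensions require lattices of rank five. Bossard and Loty conjectured that both the leading coefficient \cite{BL1} and the next-to-leading coefficient \cite{BL2} are then smallest at the root lattice $D_5$. Their evidence comes from symmetric points and from surfaces through them, and gives no bound elsewhere. In this paper we prove bounds that hold at every point and lie close to the conjectured minima.

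\vskip 3mm

We use the conventions of \cite{BL2}. The moduli are described by a positive symmetric $5\times5$ matrix $H$ of determinant one, modulo $SL(5,\Z)$. Let $L\subset\R^5$ be the lattice with Gram matrix $H^{-1}$, so that its dual $L^*$ has Gram matrix $H$. The two relevant Eisenstein series are the analytic continuations of
\be
E_{s\Lambda_1}(H)=\frac1{2\zeta(2s)}\psum{w\in L^*}|w|^{-2s}\,,\qquad
E_{s\Lambda_3}(H)=\sum_{M\subset L}\mathrm{covol}(M)^{-2s}\,,
\ee
where a prime omits the zero vector and $M$ runs over the primitive sublattices of rank two. Both have a pole at $s=\frac52$. With $\xi(s)=\pi^{-s/2}\Gamma(\frac s2)\zeta(s)$, their finite parts are defined in \cite{BL2} as
\be\begin{split}
\widehat E_{\frac52\Lambda_1}&=\lim_{\epsilon\to0}\Bigl(E_{(\frac52+\epsilon)\Lambda_1}-\frac{\xi(1+2\epsilon)}{\xi(5+2\epsilon)}\Bigr)\,,\\
\widehat E_{\frac52\Lambda_3}&=\lim_{\epsilon\to0}\Bigl(E_{(\frac52+\epsilon)\Lambda_3}-\frac{\xi(1+2\epsilon)\xi(2+2\epsilon)}{\xi(5+2\epsilon)\xi(4+2\epsilon)}\Bigr)\,.
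\end{split}\ee
The leading and next-to-leading Wilson coefficients are \cite{KP,GRV}
\be
\cE_{(0,0)}=2\zeta(3)E_{\frac32\Lambda_1}\,,\qquad
\cE_{(1,0)}=\zeta(5)\widehat E_{\frac52\Lambda_1}+\frac{\pi}{15}\zeta(5)\widehat E_{\frac52\Lambda_3}\,.
\ee
None of the defining sums converges at these values of $s$, so even the signs are not manifest.

Our main result is that
\be\label{main}
\boxed{\;\cE_{(1,0)}(H)>26\,,\qquad \cE_{(0,0)}(H)>-9.57\qquad\text{for all }H\,,\;}
\ee
and that both functions attain their infimum. The values computed at $D_5$ in \cite{BL2,BL1} are respectively $26.2315$ and $-9.50663$. Each global minimum is therefore determined to better than one percent, with no assumption on its location.\footnote{A change of renormalisation scheme adds a constant to $\cE_{(1,0)}$ and leaves the width $0.23$ of the remaining interval unchanged. Since $\cE_{(1,0)}$ comes with the logarithm $-\frac{4\pi^2}{3}\ln(\ell_{\rm P}^2s)$ \cite{BL2}, this width amounts to changing the renormalisation scale by $0.9\%$.} In the normalisation of \cite{AGH}, the second bound reads $\alpha_7=\cE_{(0,0)}/64>-0.1496$. Every vacuum of type II string theory on $T^3$ thus lies above their bootstrap estimate $-0.1921\pm0.0005$.

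The proof compares both coefficients with the function
\be
\Theta(H)=\sum_{n\in L}e^{-\pi|n|^2}=\sum_{w\in L^*}e^{-\pi|w|^2}\,.
\ee
We show that for all $H$
\begin{align}
\cE_{(1,0)}(H)&>4\pi\bigl(1.04\,\Theta(H)+0.6756\bigr)\,,\label{lin1}\\
\cE_{(0,0)}(H)&>2\pi\bigl(0.7704\,\Theta(H)-2.5551\bigr)\,,\label{lin0}\\
\Theta(H)&>1.34\,,\label{theta}
\end{align}
from which \eqref{main} follows by substitution. For comparison, $\Theta=1.34875$ at $D_5$.

We do not prove that the minimum is exactly at $D_5$, and this conjecture remains open. We do show that wherever $\cE_{(1,0)}\le26.25$, the seven-dimensional string coupling satisfies $g_7>0.86$ in every duality frame. Given the value at $D_5$, this applies to the global minimum.

\vskip 3mm

We need three theorems on lattices. Write $x_v=\pi|v|^2$ and $\theta_K(t)=\sum'_{v\in K}e^{-tx_v}$, and let $\min L$ be the smallest squared length of a non-zero vector of $L$. Luo and Wei proved in a recent preprint that, for every $t>0$, the rescaled $D_4$ lattice minimises $\theta_K(t)$ among rank-four lattices $K$ of given covolume $\nu$ \cite[Theorem 1.1]{LW4}. Keeping the first three shells of $D_4$ gives
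\be\label{LW}
\theta_K(t)\ge24p+24p^2+96p^3\,,\qquad p=e^{-\pi t\sqrt{2\nu}}\,.
\ee
In rank five, the Hermite constant is $8^{1/5}$ by Korkine and Zolotareff \cite{KZ}, and the Berg\'e--Martinet constant is $\sqrt2$ by Poor and Yuen \cite{PY}. For covolume one this means
\be\label{BM}
\min L\le8^{1/5}<1.52\,,\qquad \min L\cdot\min L^*\le2\,.
\ee
Beyond these theorems the argument is analytic. The decimals below are values of elementary or tabulated functions at a few points.

In Section \ref{sec:exp} we write $\cE_{(1,0)}$ as a constant, two convergent lattice sums and a positive remainder. We deduce \eqref{lin1} and \eqref{lin0} in Section \ref{sec:lin}, using estimates in one variable given in Appendix \ref{app}. We prove \eqref{theta} in Section \ref{sec:theta}.

\section{A convergent expansion of the Wilson coefficient}\label{sec:exp}

We define
\be
G_a(x)=\int_1^\infty t^{a-1}e^{-xt}\,dt\,,\qquad \tG_a(x)=e^xG_a(x)\,.
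\ee
For a lattice $L$ of rank $N$ and covolume one, splitting the Mellin integral at $t=1$ gives Riemann's formula
\be\label{Riemann}
Z_L(\sigma)\equiv\int_0^\infty t^{\sigma-1}\theta_L(t)\,dt
=\frac1{\sigma-\frac N2}-\frac1\sigma+\psum{n\in L}G_\sigma(x_n)+\psum{w\in L^*}G_{\frac N2-\sigma}(x_w)\,.
\ee
We have $Z_{L^*}(s)=2\xi(2s)E_{s\Lambda_1}$, $\zeta(5)=\frac{4\pi^2}3\xi(5)$ and $2\xi(1+2\epsilon)=\frac1\epsilon+\gamma-\ln4\pi+O(\epsilon)$, where $\gamma$ is Euler's constant. It follows that
\begin{align}
\frac{\cE_{(0,0)}}{2\pi}&=-\frac53+\psum{n\in L}G_1(x_n)+\psum{w\in L^*}G_{\frac32}(x_w)\,,\label{E00}\\
\frac{\zeta(5)}{4\pi}\widehat E_{\frac52\Lambda_1}&=\frac\pi6\Bigl(\ln4\pi-\gamma-\frac25+\psum{n\in L}G_0(x_n)+\psum{w\in L^*}G_{\frac52}(x_w)\Bigr)\,.\label{E1}
\end{align}

For $E_{s\Lambda_3}$ we start from Koecher's theta integral \cite{Koecher}, in the variables used for two-loop supergravity in \cite{GKV}. For $\tau=\tau_1+i\tau_2$ in the upper half plane, let
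\be
\vartheta^{(r)}_L(t,\tau)=\sum_{\substack{m,n\in L\\ \mathrm{rank}(m,n)=r}}e^{-\pi t|m+\tau n|^2/\tau_2}\,,\qquad
I(s)=\int_{\mathcal F}\frac{d^2\tau}{\tau_2^2}\int_0^\infty t^{2s-1}\vartheta_L^{(2)}(t,\tau)\,dt\,,
\ee
where $\mathcal F$ is the standard fundamental domain of $PSL(2,\Z)$, of area $\frac\pi3$, and $s>\frac52$.

Fix a sublattice of rank two and covolume $\nu$, not necessarily primitive. The sum over its bases $(m,n)$ unfolds $\mathcal F$ to four copies of the upper half plane. The exponent is $-2\pi t\nu\cosh\varrho$, where $\varrho$ is the hyperbolic distance from $\tau$ to a fixed point, so each copy contributes $e^{-2\pi t\nu}/(t\nu)$. The sum of $\nu^{-2s}$ over all rank-two sublattices is $\zeta(2s)\zeta(2s-1)E_{s\Lambda_3}$. Integrating over $t$ and using the duplication formula for $\Gamma$, one obtains $I(s)=2\xi(2s)\xi(2s-1)E_{s\Lambda_3}$. Since $2\xi(5)\xi(4)=\zeta(5)/60$, this gives
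\be\label{E3}
\frac{\zeta(5)}{60}\widehat E_{\frac52\Lambda_3}=\lim_{\epsilon\to0^+}\Bigl(I(\tfrac52+\epsilon)-\frac\pi{6\epsilon}\Bigr)+\frac\pi3\Bigl(\ln2\pi-\frac{\zeta'(2)}{\zeta(2)}\Bigr)\,.
\ee
We cut $\mathcal F$ into the strip $\mathcal S=\mathcal F\cap\{\tau_2\ge1\}$ and the corner region $\mathcal C=\mathcal F\cap\{\tau_2<1\}$, of area $\frac\pi3-1$. Accordingly we write $I(\frac52+\epsilon)=I_{\mathcal S}+I_{\mathcal C}$.

\vskip 3mm

On the strip we set $t_1=t/\tau_2$ and $t_2=t\tau_2$, so that $t_1\le t_2$. Let $n\in L$ be $k\ge1$ times a primitive vector. The lattice $K_n=L^*\cap n^\perp$ has rank four and covolume $|n|/k$, and its dual is the projection of $L$ to $n^\perp$. The integral over $\tau_1$ turns the sum over $m$ along $n$ into a Gaussian integral. Poisson summation in $n^\perp$ then gives
\be
\int_{-\frac12}^{\frac12}d\tau_1\sum_{m\in L\smallsetminus\R n}e^{-\pi t_1|m+\tau_1n|^2}
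=\frac{k}{|n|\sqrt{t_1}}\,\theta_{K_n^*}(t_1)=t_1^{-5/2}B_n(t_1)\,,
\ee
with
\be\label{B}
B_n(t)=1-\frac{k}{|n|}t^2+\theta_{K_n}(1/t)\ \ge\ 0\,.
\ee
Therefore
\be\label{strip}
I_{\mathcal S}=\psum{n\in L}\frac12\int_0^\infty dt_2\,t_2^{1+\epsilon}e^{-x_nt_2}\int_0^{t_2}dt_1\,t_1^{\epsilon-\frac12}B_n(t_1)\,.
\ee
At $\epsilon=0$ the summand is
\be\label{V}
V(n)=\frac{\Gamma(\frac52)}{x_n^{5/2}}-\frac{24\kappa k}{x_n^5}+J(n)\ \ge\ 0\,,\qquad \kappa=\frac{7\pi}{128}\,,
\ee
where
\be\label{J}
J(n)=\frac12\int_0^\infty dt_2\,t_2e^{-x_nt_2}\int_0^{t_2}\frac{dt_1}{\sqrt{t_1}}\,\theta_{K_n}(1/t_1)
=\frac{\Gamma(\frac52)}{x_n^{5/2}}\psum{w\in K_n}\Bigl(1+\frac{z_w}3\Bigr)e^{-z_w}
\ee
and $z_w=2\pi|n||w|$.\footnote{In the variables $(t,\tau_2)$ the integral over $t$ is a Bessel function $K_{5/2}$, and the remaining integral is $\int_1^\infty y^{-2}(1+zy+\frac13z^2y^2)e^{-zy}dy=(1+\frac z3)e^{-z}$.}

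The first term of $B_n$ contributes $Z_L(\frac52+2\epsilon)/(1+2\epsilon)$ to \eqref{strip}. The other two terms give sums that converge uniformly near $\epsilon=0$. Summing over the multiples of each primitive vector shows that $\sum'_n24k\,x_n^{-5}=\frac{\zeta(9)}{\zeta(10)}Z_L(5)$. With $\kappa'=\kappa\,\zeta(9)/\zeta(10)$ we find
\be\label{IS}
I_{\mathcal S}=\frac1{2\epsilon}-\frac75-\kappa'Z_L(5)+\psum{n\in L}\bigl(G_{\frac52}(x_n)+J(n)\bigr)+\psum{w\in L^*}G_0(x_w)+O(\epsilon)\,.
\ee

\vskip 3mm

On the corner region we use that $1+\vartheta_L^{(1)}+\vartheta_L^{(2)}$ is the theta function of a lattice of rank ten and covolume one. Up to isometry, its dual is obtained by replacing $L$ with $L^*$. The pairs of rank one are $(m,n)=(dv,cv)$, with $v\in L$ non-zero and $(c,d)$ coprime and taken up to sign. Hence $\vartheta_L^{(1)}=\sum_{(c,d)}\theta_L(tq)$ with $q=|c\tau+d|^2/\tau_2$, and $q\ge1$ on $\mathcal C$. We introduce the positive functional
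\be
\langle h(q)\rangle=\int_{\mathcal C}\frac{d^2\tau}{\tau_2^2}\sum_{(c,d)}h\Bigl(\frac{|c\tau+d|^2}{\tau_2}\Bigr)\,.
\ee
For $a>1$, the sum of $q^{-a}$ is the $SL(2)$ Eisenstein series, which has Laplace eigenvalue $a(a-1)$ and constant term $\tau_2^a+\frac{\xi(2a-1)}{\xi(2a)}\tau_2^{1-a}$. Green's formula gives its integral over the truncated fundamental domain (see also \cite{Zagier}),
\be\label{ca}
c_a\equiv\langle q^{-a}\rangle=\frac1{a-1}-\frac{\xi(2a-1)}{a\,\xi(2a)}\,.
\ee
In particular $c_5=\frac14-\kappa'$. Applying \eqref{Riemann} with $N=10$ and subtracting the pairs of rank one, we get
\be\label{IC}
I_{\mathcal C}=\Bigl(\frac\pi3-1\Bigr)\Bigl(\frac1{2\epsilon}-\frac15\Bigr)-c_5Z_L(5)+\psum{n\in L}\langle G_5(x_nq)\rangle+\psum{w\in L^*}\langle G_0(x_wq)\rangle+\mathcal R+O(\epsilon)\,,
\ee
where
\be
\mathcal R=\int_{\mathcal C}\frac{d^2\tau}{\tau_2^2}\int_1^\infty\frac{dt}t\bigl(t^5\vartheta^{(2)}_L+\vartheta^{(2)}_{L^*}\bigr)>0\,.
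\ee

The poles in \eqref{IS} and \eqref{IC} add up to $\frac\pi{6\epsilon}$, as \eqref{E3} requires. The terms in $Z_L(5)$ add up to $-\frac14Z_L(5)$, which we expand using \eqref{Riemann}. Adding \eqref{E1} and \eqref{E3}, we arrive at the exact formula
\be\label{exact}
\frac{\cE_{(1,0)}}{4\pi}=C+\psum{n\in L}f(n)+\psum{w\in L^*}f^*(x_w)+\mathcal R\,,
\ee
with
\begin{align}
C&=\frac\pi6\Bigl(\ln4\pi-\gamma-\frac25\Bigr)+\frac\pi3\Bigl(\ln2\pi-\frac{\zeta'(2)}{\zeta(2)}-\frac15\Bigr)-\frac54=1.87561\ldots\,,\\
f(n)&=G_{\frac52}(x_n)+\frac\pi6G_0(x_n)-\frac14G_5(x_n)+\langle G_5(x_nq)\rangle+J(n)\,,\label{f}\\
f^*(x)&=G_0(x)+\frac\pi6G_{\frac52}(x)-\frac14G_{-\frac52}(x)+\langle G_0(xq)\rangle\,.
\end{align}

\section{Comparison with the theta function}\label{sec:lin}

As in the linear programming method for lattice energies \cite{CK}, we replace the summands of \eqref{exact} by minorants whose sum is fixed by the Poisson formula. This formula implies that
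\be\label{even}
t^{5/4}\bigl(2+\theta_L(t)+\theta_{L^*}(t)\bigr)
\ee
is an even function of $\ln t$. Its first derivative vanishes at $t=1$, so
\be\label{sumrule}
\psum{n\in L}x_ne^{-x_n}+\psum{w\in L^*}x_we^{-x_w}=\frac52\,\Theta\,.
\ee
We therefore look for two minorants of the form $(\alpha-\beta x)e^{-x}$ with the same $\beta$. We prove in Appendix \ref{app} that
\begin{align}
f^*(x)&\ge(0.6077-0.064\,x)\,e^{-x}&&\text{for all }x>0\,,\label{min*}\\
f(n)&\ge(0.5923-0.064\,x_n)\,e^{-x_n}&&\text{for all }n\in L\text{ with }x_n\ge\tfrac12\,.\label{min}
\end{align}
Shorter vectors are treated together with their multiples. We prove that if $v\in L$ is primitive and $x_v<\frac12$, then \eqref{min} holds after summing both sides over $n=kv$ with $k\ge1$.

Thus \eqref{min} can be summed over all the non-zero vectors of any $L$. Dropping $\mathcal R$ in \eqref{exact} and using \eqref{sumrule}, we obtain
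\be
\frac{\cE_{(1,0)}}{4\pi}>1.8756+1.2\,(\Theta-1)-0.16\,\Theta\,,
\ee
which is \eqref{lin1}.

The leading coefficient is simpler. The function $\tG_{3/2}$ is convex, and its tangent at $x=5$, read off from \eqref{values}, gives $\tG_{3/2}(x)\ge0.4539-0.0472\,x$. The inequality of arithmetic and geometric means gives $\tG_1(x)=1/x\ge0.4345-0.0472\,x$. By \eqref{E00} and \eqref{sumrule},
\be
\frac{\cE_{(0,0)}}{2\pi}\ge-\frac53+0.8884\,(\Theta-1)-0.118\,\Theta\,,
\ee
which implies \eqref{lin0}.

For any non-zero $v\in L$ one has $\Theta\ge\sum_{k\in\Z}e^{-\pi k^2|v|^2}\ge1/|v|$. By Mahler's criterion, the sublevel sets of $\Theta$ in moduli space are compact. By \eqref{lin1} and \eqref{lin0} the same is true for $\cE_{(1,0)}$ and $\cE_{(0,0)}$, so all three functions attain their minimum.

\section{The theta function in rank five}\label{sec:theta}

We prove \eqref{theta} by cutting the lattice into four-dimensional layers, as in Mordell's inequality for Hermite constants \cite{Mordell}. At a minimum of $\Theta$, stationarity lets us eliminate the two layers adjacent to the central one. Stationarity is also combined with a decomposition along a shortest vector in \cite{LW4}. Here we apply it to $L$ and $L^*$ at once, which removes the Lagrange multipliers and brings in the Berg\'e--Martinet constant.

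Let $L$ minimise $\Theta$, and suppose for a contradiction that $\Theta\le1.34$. The dual lattice has the same value of $\Theta$ and is also a minimum. Stationarity under $SL(5,\R)$ gives
\be\label{stat}
\sum_{n\in L}nn^\intercal e^{-x_n}=\mu\,\Theta\,\mathbf 1\,,\qquad
\sum_{w\in L^*}ww^\intercal e^{-x_w}=\mu^*\Theta\,\mathbf 1\,,\qquad \mu+\mu^*=\frac1{2\pi}\,,
\ee
where the last equation is \eqref{sumrule}.

Let $w$ be a shortest vector of $L^*$, set $u=|w|^2<1.52$, and define
\be
T_j=\sum_{n\in L,\ n\cdot w=j}e^{-x_n}\,,\qquad j\in\Z\,.
\ee
The central layer $K=L\cap w^\perp$ has covolume $\sqrt u$, so $T_0=1+\theta_K(1)$ is bounded below by \eqref{LW}. The layer $j$ is a translate of $K$ at distance $|j|/\sqrt u$ from $w^\perp$. By Poisson summation, a translation within $w^\perp$ cannot increase the Gaussian sum over $K$. Hence $T_j\le e^{-\pi j^2/u}T_0\le1.34\,e^{-\pi j^2/u}$, and for $u<1.52$
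\be
\sum_{|j|\ge2}(j^2-1)T_j\le1.34\,e^{-4\pi/u}\bigl(6+16e^{-5\pi/u}+30e^{-12\pi/u}+\dots\bigr)\le8.05\,e^{-4\pi/u}\,.
\ee
Equation \eqref{stat} gives $\sum_jj^2T_j=\mu u\Theta$, so that
\be\label{layer}
\Theta(1-\mu u)=\sum_{j\in\Z}(1-j^2)T_j\ \ge\ A(u)\,,
\ee
where
\be
A(u)=1+24p+24p^2+96p^3-8.05\,e^{-4\pi/u}\,,\qquad p=e^{-\pi\sqrt2\,u^{1/4}}\,.
\ee

The function $A$ is convex on $(0,1.52]$. Indeed, each power of $p$ is completely monotone in $u$, so its second derivative is positive and decreasing. The second derivative of $e^{-4\pi/u}$ is $y^3(y-2)e^{-y}/(16\pi^2)$ with $y=4\pi/u>8$, which increases with $u$. It is therefore enough to compare them at $u=1.52$, where $(24p)''>0.18$ and $(8.05\,e^{-4\pi/u})''<0.05$.

It follows that $A(u)\ge a-bu$, where the right-hand side is the tangent at $u=\sqrt2$. At this point $p=0.00786763$ and $e^{-4\pi/u}=0.00013834$, so
\be\label{Aval}
a-\sqrt2\,b=A(\sqrt2)>1.18924\,,\qquad a\ge A(\sqrt2)+6p\ln(1/p)>1.4>\Theta\,.
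\ee
We can now write \eqref{layer}, and the same inequality with $L$ and $L^*$ exchanged, as
\be
\mu\,\Theta\le b-\frac{a-\Theta}{\min L^*}\,,\qquad \mu^*\Theta\le b-\frac{a-\Theta}{\min L}\,.
\ee
By \eqref{BM} and the inequality of arithmetic and geometric means, $\frac1{\min L}+\frac1{\min L^*}\ge\sqrt2$. Adding the two inequalities therefore gives
\be
\frac{\Theta}{2\pi}\le2b-\sqrt2\,(a-\Theta)=\sqrt2\,\bigl(\Theta-A(\sqrt2)\bigr)\,.
\ee
Consequently
\be
A(\sqrt2)\le\Bigl(1-\frac{\sqrt2}{4\pi}\Bigr)\Theta\le0.887461\times1.34<1.18920\,,
\ee
which contradicts \eqref{Aval}. This proves \eqref{theta}, and with it the bounds \eqref{main}.

\vskip 3mm

It remains to bound the string coupling. The first and third derivatives of \eqref{even} with respect to $\ln t$ vanish at $t=1$. Combining them gives, for every $H$,
\be
\psum{n\in L}P(x_n)+\psum{w\in L^*}P(x_w)=\frac{315}2\Bigl(\Theta-\frac{21}{16}\Bigr)\,,\qquad
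P(x)=\Bigl(x-\frac{21}4\Bigr)^2\Bigl(x+\frac{15}4\Bigr)e^{-x}\,.
\ee
If $\cE_{(1,0)}\le26.25$, then $\Theta<1.36$ by \eqref{lin1}. The terms are non-negative and come in equal pairs, so each is less than $3.75$. But $P$ decreases on $[0,\frac52]$ and $P(\frac52)>3.8$. Every non-zero vector of $L$ or $L^*$ therefore has squared length larger than $\frac5{2\pi}$. In the coordinates of \cite{BL2} one has $g_7^{8/5}=H_{11}$, which is such a squared length. Hence $g_7>(\frac5{2\pi})^{5/8}>0.86$ in every duality frame.

\appendix

\section{Estimates in one variable}\label{app}

In this appendix we prove \eqref{min*}, \eqref{min} and the summed version of \eqref{min}. We need the constants $\kappa=0.171806$ and $\kappa'=0.171980$, and the moments \eqref{ca}
\be
c_{\frac32}=0.175423\,,\quad c_3=0.099741\,,\quad c_4=0.086852\,,\quad c_5=0.078020\,,\quad c_6=0.071114\,.
\ee
The functions $\tG_a(x)=\int_0^\infty(1+y)^{a-1}e^{-xy}dy$ are convex. They satisfy $\tG_a'=\tG_a-\tG_{a+1}$ and $x\tG_{a+1}=1+a\tG_a$. The exponential integral at $5$ and the error function at $\sqrt5$ then give
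\be\label{values}
\begin{array}{c|ccccccc}
a&-\frac52&-\frac32&0&1&\frac32&\frac52&\frac72\\[1mm]\hline
\rule{0pt}{13pt}\tG_a(5)&0.122865&0.138568&0.170422&0.2&0.218416&0.265525&0.332762
\end{array}
\ee

\paragraph{The dual lattice.}
The function $x\tG_0(x)=\int_0^\infty e^{-y}(1+y/x)^{-1}dy$ is increasing and less than one. For $q\ge1$ it follows that
\be
\frac{G_0(xq)}{G_0(x)}\ge q^{-5}e^{4\ln q-x(q-1)}\ge q^{-5}\Bigl(5-\frac4q-x(q-1)\Bigr)\,,
\ee
where we used $e^y\ge1+y$ and $\ln q\ge1-1/q$. Therefore
\be
e^x\langle G_0(xq)\rangle\ge(5c_5-4c_6)\tG_0-(c_4-c_5)\ge0.1056\,\tG_0-0.00884\,,
\ee
and
\be
e^xf^*(x)\ge1.1056\,\tG_0+\frac\pi6\tG_{\frac52}-\frac14\tG_{-\frac52}-0.00884\,.
\ee
The right-hand side is convex, because $t^{-1}>\frac14t^{-7/2}$ for $t\ge1$. By \eqref{values}, its value at $x=5$ is $0.28789$ and its derivative there is $-0.06398$. Its tangent lies above $0.6077-0.064\,x$ for $x>0$, which proves \eqref{min*}.

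\paragraph{Vectors of $L$ with $x\ge3$.}
From now on $x=x_n$. For any $x>0$ we have $G_5(xq)=q^{-5}\bigl(G_5(x)-\int_1^qt^4e^{-xt}dt\bigr)$. Let $S(x)=\sup_{t\ge1}t^3e^{-x(t-1)}$. The last integral is at most $\frac12(q^2-1)S(x)e^{-x}$, and $\frac12(c_3-c_5)<0.0109$. Using $\frac14-c_5=\kappa'$, we obtain
\be\label{fbound}
e^xf(n)\ge\tG_{\frac52}+\frac\pi6\tG_0-\kappa'\tG_5-0.0109\,S(x)+e^xJ(n)\,,
\ee
where $\tG_5=x^{-1}+4x^{-2}+12x^{-3}+24x^{-4}+24x^{-5}$.

Suppose now that $x\ge3$, so that $S(x)=1$. The covolume of $K_n$ is at most $|n|$. Inserting the first term of \eqref{LW} in the integral \eqref{J} gives
\be
x^3e^xJ(n)\ge18\sqrt{\pi x}\,\Bigl(1+\frac z3\Bigr)e^{x-z}\equiv e^{h(x)}\,,\qquad z=2^{5/4}\pi^{3/8}x^{5/8}\,.
\ee
Here $z>7$, and $h$ is convex because
\be
x^2h''=\frac{15}{64}z-\frac12-\frac{15}{64}\,\frac z{3+z}-\frac{25}{64}\,\frac{z^2}{(3+z)^2}>\frac{15}{64}z-\frac98>0\,.
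\ee
At $x=6$ one has $z=11.19601$, $h>0.7169$ and $-0.001<h'<0$, whereas $h'(7)>0$. Hence $h>0.7159>\ln2.04$, that is $e^xJ(n)\ge2.04\,x^{-3}$.

The cubic Taylor polynomial of $(1+y)^{3/2}$ lies below this function for $y\ge0$, and $\tG_0$ lies above its tangent at $x=5$. This gives
\be
\tG_{\frac52}\ge\frac1x+\frac3{2x^2}+\frac3{4x^3}-\frac3{8x^4}\,,\qquad \frac\pi6\tG_0\ge0.1666-0.0155\,x\,.
\ee
Since $\kappa'<0.172$, the inequality \eqref{min} follows from \eqref{fbound} provided
\be
r(x)\equiv0.0485\,x+\frac{0.828}x+\frac{0.812}{x^2}+\frac{0.726}{x^3}-\frac{4.503}{x^4}-\frac{4.128}{x^5}\ \ge\ 0.4366\,.
\ee
The polynomial $x^7r''$ has one change of sign in its coefficients. It thus has a single positive root, which is less than $4$, and $r$ is concave before this root and convex after it. One finds $r(4.6)>0.43687$, $-0.0013<r'(4.6)<0$ and $r'(4.7)>0$, so $r>0.4367$ on the convex part. As $r(3)>0.46$, the same bound holds on the concave part of $[3,\infty)$.

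\paragraph{Vectors of $L$ with $\frac12\le x\le3$.}
Let $\lambda=|n|^{-1/2}=(\pi/x)^{1/4}>1$. The positivity \eqref{B} implies $\theta_{K_n}(1/t_1)\ge\lambda^2t_1^2-1$. Restricting the integral \eqref{J} to $t_2\ge1$ and $t_1\ge1/\lambda$, we get
\be
J(n)\ge\frac{\lambda^2}5G_{\frac92}(x)-G_{\frac52}(x)+\frac4{5\sqrt\lambda}G_2(x)\,.
\ee
The normalised incomplete gamma function $Q_a=x^aG_a(x)/\Gamma(a)$ increases with $a$, so
\be
\frac{\lambda^2}5G_{\frac92}=\frac{24\kappa}{x^5}Q_{\frac92}\ge\frac{24\kappa}{x^5}Q_4=\kappa\Bigl(G_5-\frac{e^{-x}}x\Bigr)\,.
\ee
Substituting in \eqref{fbound} gives
\be
e^xf(n)\ge\frac45\Bigl(\frac x\pi\Bigr)^{1/8}\frac{1+x}{x^2}+\frac\pi6\tG_0-\frac\kappa x-(\kappa'-\kappa)\tG_5-0.0109\,S(x)\,.
\ee
On the interval $[\frac12,3]$ these terms are bounded as follows.
\begin{itemize}
\item $(x/\pi)^{1/8}\ge0.75+0.08\,x$, by concavity and the values at the endpoints.
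\item $\frac\pi6\tG_0\ge\frac\pi{6(x+1)}>0.13$, since $(1+y)^{-1}\ge e^{-y}$.
\item $(\kappa'-\kappa)\tG_5\le0.057\,x^{-2}$, since $x^2\tG_5$ decreases from its value $316.5$ at $x=\frac12$.
\item $S(x)=27e^{x-3}x^{-3}\le9x^{-2}$, since $3e^{x-3}\le x$ by convexity and the values at the endpoints.
\end{itemize}
Altogether,
\be
e^xf(n)-(0.5923-0.064\,x)\ge\frac{0.44}{x^2}+\frac{0.492}x+0.064\,x-0.3983\,.
\ee
The right-hand side decreases on $(0,3]$ and exceeds $0.006$ at $x=3$. This completes the proof of \eqref{min}.

\paragraph{Multiples of a short vector.}
Let $v\in L$ be primitive with $x=x_v<\frac12$. We use \eqref{V} to replace $J$ by $V$ in \eqref{f}, together with the bounds
\be
0\le\frac{24}{y^5}-G_5(y)=\int_0^1t^4e^{-yt}dt\le\Gamma(\tfrac32)\,y^{-3/2}\,.
\ee
For $k\ge1$ this gives
\be
f(kv)\ge V(kv)+\frac{24(\kappa k-\kappa')}{(k^2x)^5}-\int_0^1t^{3/2}e^{-k^2xt}dt-\frac{\Gamma(\frac32)\,c_{\frac32}}{(k^2x)^{3/2}}\,.
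\ee
The second term sums to zero over $k$, by the definition of $\kappa'$. We drop $V(kv)\ge0$ for $k\ge2$. For $k=1$ we keep only $t_2\ge1$ and $t_1\le1/\lambda$ in \eqref{strip}, where $\lambda=(\pi/x)^{1/4}$ and $B_v(t_1)\ge1-\lambda^2t_1^2$. Then
\be
V(v)\ge\frac4{5\sqrt\lambda}G_2(x)=\frac45\,\pi^{-1/8}(1+x)e^{-x}x^{-15/8}\ge0.63\,x^{-15/8}\,.
\ee
Using $\sum_{k\ge1}e^{-k^2y}\le\frac12\sqrt{\pi/y}$ for the Gaussian sums, we conclude that
\be
\sum_{k\ge1}\Bigl(f(kv)-0.5923\,e^{-k^2x}\Bigr)\ge x^{-15/8}\bigl(0.63-0.97\,x^{11/8}-0.19\,x^{3/8}\bigr)\,.
\ee
The last bracket is decreasing and exceeds $0.1$ at $x=\frac12$. The sum is therefore positive, which proves the summed version of \eqref{min}.

\end{document}
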